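\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
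\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\newcommand{\nor}[1]{\left\Vert #1\right\Vert}
\newcommand{\sme}{\stackrel{\mathrm{SME}}{\thicksim}}
\newcommand{\se}{\stackrel{\mathrm{SE}}{\thicksim}}

\begin{document}

\title[Shift equivalence without Morita equivalence]{Shift Equivalence without Morita Equivalence for C*-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of a paper of Kakariadis and Katsoulis asserts that shift equivalence of full, non-degenerate, regular $\ca$-correspondences forces strong Morita equivalence of their Pimsner dilations and of their Cuntz-Pimsner algebras. Its proof is known to be incorrect, and the statement has remained open. We show that the statement is false, so that it admits no proof at full strength.

Both conclusions fail for an explicit pair of endomorphisms of separable type I $\ca$-algebras, which are shift equivalent with lag two. The obstruction is a degree count in complex projective space. We also obtain a unital counterexample, and we include a short proof of the part of the theorem that survives: both conclusions hold for all tensor powers from the lag onwards.
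\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%

A $\ca$-correspondence can be regarded as a non-commutative adjacency matrix, with the interior tensor product in the role of the matrix product and Pimsner's algebra $\O_E$ \cite{Pim97} in the role of the Cuntz-Krieger algebra. Every relation between matrices that is expressed through products therefore has a counterpart for correspondences, and one would like to know which of these relations are visible in the Cuntz-Pimsner algebras.

The two basic relations go back to Williams \cite{Wil73}. \emph{Strong shift equivalence} is generated by the passage from $RS$ to $SR$. \emph{Shift equivalence} of $E$ and $F$ with \emph{lag} $m$ (symb. $E \se F$) requires only that
\[
E^m=RS,\qquad F^m=SR,\qquad ER=RF,\qquad SE=FS
\]
for some $R$ and $S$. Kim and Roush \cite{KimRou92, KimRou99} proved that the second relation is strictly weaker than the first. Muhly, Pask and Tomforde \cite{MPT08} brought the first relation to $\ca$-correspondences and showed that, in the regular non-degenerate case, it preserves the Morita class of the Cuntz-Pimsner algebra; see also \cite{BDR24, BMR23}. The main result of Kakariadis and Katsoulis \cite[Theorems 5.9 and 5.10]{KakKat14} concerns the second relation and has two parts.

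\begin{quote}
\noindent\textbf{Assertion 1.} If $E \se F$, where $E$ and $F$ are full, non-degenerate and regular, then the Pimsner dilations $E_\infty$ and $F_\infty$ are strong Morita equivalent.

\noindent\textbf{Assertion 2.} Under the same hypotheses, $\O_E$ and $\O_F$ are strong Morita equivalent.
\end{quote}

Both rest on \cite[Theorem 5.8]{KakKat14}. The argument given there treats the four unitary equivalences of a shift equivalence as equalities, and so uses relations between them that the definition does not provide. It was refuted by Carlsen, Dor-On and Eilers \cite{CDE24}, whose paper is the closest predecessor of this one; see also the corrigendum \cite{KakKat22}. Their examples satisfy the conclusions of both assertions, so the assertions themselves were left undecided. Assertion~2 is recorded as an open problem in the recent paper of Li and Ery\"uzl\"u Paulovicks \cite{LiEry26}.

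Several cases are known to hold. Assertion~2 is true when the four unitaries are suitably aligned \cite{Ery21, LiEry26}. It is also true for finite graphs without sinks or sources, by work of Ara, Hazrat and Li \cite{AHL22}; see Boyle \cite{Boy24} for the dynamical counterpart. Assertion~1 holds for primitive matrices by a theorem of Bratteli and Kishimoto \cite{BraKis00}, as explained in \cite{CDE24}. On the other hand, Bilich and Dor-On \cite{BilDor26} have shown that the analogue of Assertion~1 for Leavitt path algebras fails. Their matrices are primitive, and so do not yield a $\ca$-algebraic counterexample.

Our main objective is to show that the proof in \cite{KakKat14} can be neither simplified nor repaired: \emph{both assertions are false} (Theorem~\ref{T:main}). The example consists of functions from an infinite product of discs to operators on $\ell^2(\bbZ)\otimes\bbC^2$, which split as a direct sum at the $n$-th place whenever the $n$-th variable has modulus one. Two boundary conditions on the infinite torus, one of them twisted by a phase, give two algebras with a shift endomorphism. A product of $2\times2$ unitaries removes the twist, and this suffices for a shift equivalence. A Morita equivalence would remove the twist in a way that is shift invariant up to homotopy. We attach two finitely supported sequences of degrees to such an untwisting, and obtain a contradiction from their last non-zero terms.

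Our second objective is to delimit the failure. It is not caused by the absence of units (Corollary~\ref{C:unital}). Moreover, both conclusions hold for $E^{\otimes n}$ and $F^{\otimes n}$ as soon as $n$ is at least the lag (Proposition~\ref{P:powers}, whose method is that of \cite{MPT08}). Thus our example has the least possible lag, and the first power is the only one at which it fails. We do not decide Assertion~1 for correspondences of reducible finite graphs.

Three ideas in the construction have earlier sources. The products of $2\times 2$ unitaries are, up to conventions, the CMV matrices of Cantero, Moral and Vel\'azquez \cite{CMV03, Sim07}. Keeping an untwisted copy next to the twisted one, so that the twist cannot be absorbed by an automorphism, is modelled on the reducible example of Kim and Roush \cite{KimRou92}. The use of unstable cohomological obstructions over an infinite product is in the tradition of Dixmier and Douady \cite{DixDou63} and Villadsen \cite{Vil98}.

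Section~\ref{S:prelim} fixes notation and lists the results that we quote. Section~\ref{S:degree} contains the topological obstruction. The example is built in Section~\ref{S:example}, and its Cuntz-Pimsner algebras are distinguished in Section~\ref{S:passing}. The two complementary results are in Section~\ref{S:other}. None of the proofs depends on \cite{KakKat14}.

%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}
%%%%%%%%%%%%%%%%

Our conventions for Hilbert modules and Cuntz-Pimsner algebras are those of \cite{Lan95} and \cite{Kat04}. The multiplier and corona algebras of $I$ are $\M(I)$ and $\Q(I)=\M(I)/I$. Ideals are closed and two-sided, a product of subspaces means the closed span of products, and $\K$ denotes the compact operators on a separable infinite dimensional Hilbert space.

An $A$-$B$-correspondence $X$ with left action $\phi_X$ is \emph{full} if $\sca{X,X}$ spans a dense subspace of $B$, \emph{non-degenerate} if $\phi_X(A)X=X$, and \emph{regular} if $\phi_X$ is injective with range in $\K(X)$. We call $X$ \emph{admissible} if it has all three properties. Unitary equivalence is denoted by $\approx$.

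\begin{definition}
Let ${}_AE_A$ and ${}_BF_B$ be $\ca$-correspondences. We write $E\se F$, with lag $m\geq1$, if there are correspondences ${}_AR_B$ and ${}_BS_A$ with
\[
E^{\otimes m}\approx R\otimes S,\quad F^{\otimes m}\approx S\otimes R,\quad E\otimes R\approx R\otimes F,\quad S\otimes E\approx F\otimes S.
\]
We write $E\sme F$, and speak of \emph{strong Morita equivalence}, if $E\otimes M\approx M\otimes F$ for some imprimitivity bimodule ${}_AM_B$.
\end{definition}

Let $X$ be admissible over $A$. We view $A$ and $X$ inside $\O_X$ and write $\O_X^i$, $i\in\bbZ$, for the spectral subspaces of the gauge action. The relations $X^*X=A\subseteq XX^*$ and $AX=X=XA$ give $A\subseteq\O_X^i\O_X^{-i}$ for all $i$. Since $A$ contains an approximate unit for $\O_X$, we get $\O_X^{i+j}\subseteq\O_X^i\O_X^{-i}\O_X^{i+j}$, and hence
\begin{equation}\label{eq:saturated}
\O_X^i\,\O_X^j=\O_X^{i+j}\qquad(i,j\in\bbZ).
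\end{equation}
The \emph{Pimsner dilation} of $X$ is the imprimitivity bimodule $X_\infty=X\O_X^0=\O_X^1$ over $A_\infty=\O_X^0$.

Apart from textbook $\ca$-algebra theory and algebraic topology, we use the following four results.

\begin{enumerate}
\item[(F1)] A covariant representation of $X$ that is injective on $A$ and admits a gauge action induces a faithful representation of $\O_X$ \cite[Theorem 6.4]{Kat04}.
\item[(F2)] For admissible $X$ we have $\O_{X_\infty}\simeq\O_X$ \cite[Theorem 2.5]{Pim97}. If $X$ and $Y$ are admissible and $X\sme Y$, then $\O_X$ and $\O_Y$ are strong Morita equivalent \cite[Theorem 3.5]{MuhSol00}; see also \cite{AEE98}. In particular, the conclusion of Assertion~1 implies that of Assertion~2.
\item[(F3)] Strong Morita equivalent $\sigma$-unital $\ca$-algebras are stably isomorphic \cite{BGR77}.
\item[(F4)] Let $\alpha$ be an automorphism of $D$ and let $\beta(f)(t)=\alpha(f(t-1))$ for $f\in C_0(\bbR,D)$. Then $C_0(\bbR,D)\rtimes_\beta\bbZ$ is strong Morita equivalent to the mapping torus $\{f\in C([0,1],D)\mid f(1)=\alpha(f(0))\}$. This is \cite[Theorem 2.2]{RaeWil85} for the free and proper action of $\bbZ$ on $\bbR$.
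\end{enumerate}

All the correspondences in our example come from homomorphisms.

\begin{example}\label{Ex:hom}
Let $\varphi\colon A\to B$ be an injective $*$-homomorphism which is non-degenerate, i.e., $\varphi(A)B=B$. Let $X_\varphi$ be the Hilbert $B$-module $B$ with left action $a\cdot\xi=\varphi(a)\xi$. It is admissible, since $\K(B)=B$. If $\psi\colon B\to C$ is another such map and $w\in\M(B)$ is unitary, then
\[
X_\varphi\otimes X_\psi\approx X_{\psi\circ\varphi}\qquad\text{and}\qquad X_\varphi\approx X_{\Ad w\circ\varphi},
\]
via $\xi\otimes\eta\mapsto\psi(\xi)\eta$ and $\xi\mapsto w\xi$ respectively.
\end{example}

The next lemma is well known (compare \cite{Sta93}).

\begin{lemma}\label{L:crossed}
Let $\beta$ be an automorphism of a $\ca$-algebra $G$ which restricts to a non-degenerate endomorphism $\rho$ of a $\ca$-subalgebra $A$. If $\bigcup_{n\geq0}\beta^{-n}(A)$ is dense in $G$, then $\O_{X_\rho}\simeq G\rtimes_\beta\bbZ$.
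\end{lemma}
\begin{proof}
Let $z$ be the canonical unitary multiplier, so that $zgz^*=\beta(g)$. Put $\pi(a)=a$ and $t(\xi)=z^*\xi$. Then $t(\xi)^*t(\eta)=\xi^*\eta$ and $\pi(a)t(\xi)=t(\rho(a)\xi)$. The induced map on $\K(X_\rho)=A$ is $k\mapsto z^*kz$, which sends $\rho(a)$ to $a$. So $(\pi,t)$ is covariant, and the dual action provides a gauge action. By non-degeneracy $t(X_\rho)^n=z^{-n}A$. Hence $\ca(\pi,t)$ contains $z^{-n}Az^m=\beta^{-n}(A)z^{m-n}$ for all $n,m\geq0$, and these spaces have dense span. Now apply (F1).
\end{proof}

%%%%%%%%%%%%%%%%
\section{Degrees of Operator-valued Functions}\label{S:degree}
%%%%%%%%%%%%%%%%

Let $\bbD$ be the \emph{closed} unit disc and let $\Omega=\bbD^{\bbZ}$, with the product topology and the shift $(\sigma a)_n=a_{n+1}$. Let $H=\ell^2(\bbZ)$, with basis $(\delta_i)$, and let $P_n$ be the projection onto the closed span of $\{\delta_i\mid i<n\}$. For an operator $T$ on $H$, the entry $T_{ij}$ is the $i$-th coordinate of $T\delta_j$.

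\begin{definition}
Let $\N$ be the $\ca$-algebra of bounded $*$-strongly continuous functions $V\colon\Omega\to\mathcal B(H)$ such that, for every $n\in\bbZ$,
\begin{equation}\label{eq:cut}
V(a)P_n=P_nV(a)\qquad\text{whenever }|a_n|=1.
\end{equation}
Let $\alpha$ be the automorphism of $\N$ given by $\alpha(V)_{i+1,j+1}(a)=V_{ij}(\sigma a)$.
\end{definition}

Note that $P_n\in\N$ and $\alpha(P_n)=P_{n+1}$. Note also that every $V\in\N$ takes diagonal values on the torus $\bbT^{\bbZ}\subseteq\Omega$.

\subsection{A Convolution Identity}

For $i\leq k$ let $H_{ik}$ be the span of $\delta_i,\dots,\delta_k$ and let $\bbP_{ik}$ be its projective space; we put $\bbP_{ik}=\emptyset$ if $i>k$. Let
\[
\Omega_{ik}=\{a\in\Omega\mid a_m=1\text{ unless }i<m\leq k\}\cong\bbD^{k-i}.
\]
The boundary $\partial\Omega_{ik}$ of this polydisc consists of the points with $|a_m|=1$ for some $i<m\leq k$. In particular $\Omega_{ii}$ is a point with empty boundary.

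Fix $V\in\N$ and $N\in\bbZ$ such that every $V(a)$ is injective on $P_{N+1}H$, and let $i\leq k\leq N$. For $a\in\Omega_{ik}$ we have $a_i=a_{k+1}=1$, so $V(a)$ maps $H_{ik}$ bijectively onto itself. If in addition $|a_m|=1$, where $i<m\leq k$, then \eqref{eq:cut} gives
\begin{equation}\label{eq:faces}
V(a)\delta_i\in H_{i,m-1}\qquad\text{and}\qquad V(a)\delta_k\in H_{mk}.
\end{equation}
The first and last columns of this block therefore define maps of pairs
\begin{align*}
[V\delta_i]&\colon(\Omega_{ik},\partial\Omega_{ik})\to(\bbP_{ik},\bbP_{i,k-1}),\\
[V\delta_k]&\colon(\Omega_{ik},\partial\Omega_{ik})\to(\bbP_{ik},\bbP_{i+1,k}).
\end{align*}
The integral cohomology of each of these pairs in dimension $2(k-i)$ is $\bbZ$, so both maps have a degree, defined up to sign. We denote the absolute values of these degrees by $d^+(i,k)$ and $d^-(i,k)$ respectively. They have the following properties.

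\begin{enumerate}
\item[(D1)] $d^\pm(i,i)=1$.
\item[(D2)] If $d^+(i,k)\neq0$, then $V(a)\delta_i\in\bbC\delta_k$ for some $a$. If $d^-(i,k)\neq0$, then $V(a)\delta_k\in\bbC\delta_i$ for some $a$.
\item[(D3)] $d^-(k-1,k)$ is the absolute value of the winding number of $V_{kk}$ on the circle $\partial\Omega_{k-1,k}$.
\end{enumerate}

Indeed, (D1) is clear. For (D2), if $i<k$ then $\bbP_{ik}\setminus\{[\delta_k]\}$ deformation retracts onto $\bbP_{i,k-1}$, so $[V\delta_i]$ has degree zero if it omits $[\delta_k]$. The other case is symmetric. For (D3), the column $V\delta_k$ lifts $[V\delta_k]$ through the fibration $\bbC^2\setminus\{0\}\to\bbC\bbP^1$, whose connecting map $\pi_2(\bbC\bbP^1)\to\pi_1(\bbC\setminus\{0\})$ is an isomorphism.

\begin{lemma}\label{L:convolution}
If $i<k\leq N$ then, for some choice of signs,
\[
\sum_{j=i}^k\pm\, d^+(i,j)\,d^-(j,k)=0.
\]
\end{lemma}
\begin{proof}
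Relabel the indices so that $i=0$ and $k=n\geq1$, and put $\bbP=\bbP_{0n}$. Let $Y\subseteq\bbP\times\bbP$ be the space of pairs of distinct lines. It contains
\[
L=\bigcup_{m=1}^n\bbP_{0,m-1}\times\bbP_{mn},
\]
which is a CW complex of dimension $2n-2$. Put $\varphi=[V\delta_0]$ and $\psi=[V\delta_n]$. By injectivity of $V(a)$ and \eqref{eq:faces}, we have a map of pairs
\[
\Phi=(\varphi,\psi)\colon(\Omega_{0n},\partial\Omega_{0n})\to(Y,L).
\]

Let $x\in H^2(\bbP)$ be the first Chern class of the dual of the tautological line bundle. For $0\leq j\leq n$, the classes $x^j$ and $x^{n-j}$ have unique lifts
\[
\xi_j\in H^{2j}(\bbP,\bbP_{0,j-1})\qquad\text{and}\qquad\eta_j\in H^{2(n-j)}(\bbP,\bbP_{j+1,n}).
\]
Since $L\subseteq(\bbP_{0,j-1}\times\bbP)\cup(\bbP\times\bbP_{j+1,n})$, each cross product $\xi_j\times\eta_j$ restricts to a class in $H^{2n}(Y,L)$. Let $\omega$ be the sum of these $n+1$ classes.

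We claim that $\omega=0$. Over $Y$ the two tautological lines span a plane in $H_{0n}$. The quotient of the trivial bundle $H_{0n}$ by this plane has total Chern class $(1-x\times1)^{-1}(1-1\times x)^{-1}$. As its rank is $n-1$, its $n$-th Chern class $\sum_jx^j\times x^{n-j}$ vanishes in $H^{2n}(Y)$. This is the image of $\omega$. But $H^{2n}(Y,L)\to H^{2n}(Y)$ is injective, because $H^{2n-1}(L)=0$, and the claim follows. Consequently
\begin{equation}\label{eq:sum}
\sum_{j=0}^n\varphi^*\xi_j\smile\psi^*\eta_j=\Phi^*\omega=0\qquad\text{in }H^{2n}(\Omega_{0n},\partial\Omega_{0n}).
\end{equation}

To evaluate the $j$-th term, write $\Omega_{0n}=\Omega_{0j}\times\Omega_{jn}$. By \eqref{eq:faces}, its two factors are classes
\[
\varphi^*\xi_j\in H^{2j}(\Omega_{0n},\partial\Omega_{0j}\times\Omega_{jn}),\qquad
\psi^*\eta_j\in H^{2(n-j)}(\Omega_{0n},\Omega_{0j}\times\partial\Omega_{jn}).
\]
Since $\Omega_{jn}$ is contractible, setting $a_{j+1}=\dots=a_n=1$ identifies the first group with $H^{2j}(\Omega_{0j},\partial\Omega_{0j})$. On this slice $\varphi$ takes values in $\bbP_{0j}$, and $\xi_j$ restricts to a generator of $H^{2j}(\bbP_{0j},\bbP_{0,j-1})$. Thus $\varphi^*\xi_j$ is $d^+(0,j)$ times a generator. In the same way $\psi^*\eta_j$ is $d^-(j,n)$ times a generator. By the K\"unneth formula the product of the two generators generates $H^{2n}(\Omega_{0n},\partial\Omega_{0n})\cong\bbZ$, so \eqref{eq:sum} is the required identity.
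\end{proof}

\subsection{Shift Invariance up to Homotopy}

The following is the only result of this section that will be used later. Its proof imitates the proof that a polynomial with a polynomial inverse is constant.

\begin{proposition}\label{P:obstruction}
Let $V_t\in\N$, $t\in[0,1]$, be such that $(t,a)\mapsto V_t(a)$ is $*$-strongly continuous and $V_1=\alpha(V_0)$. Suppose that, for some $N\in\bbZ$,
\begin{equation}\label{eq:below}
\nor{V_t(a)\xi}\geq\tfrac12\nor{\xi}\qquad(t\in[0,1],\ a\in\Omega,\ \xi\in P_{N+1}H).
\end{equation}
Then $(V_0)_{NN}$ has winding number zero on the circle $\partial\Omega_{N-1,N}$.
\end{proposition}
\begin{proof}
For $i\leq k\leq N$ the numbers $d^\pm(i,k)$ are defined for every $V_t$, and by homotopy invariance they do not depend on $t$. Since $\sigma$ maps $\Omega_{i+1,k+1}$ onto $\Omega_{ik}$, the equation $V_1=\alpha(V_0)$ gives $d^\pm(i+1,k+1)=d^\pm(i,k)$ for $k<N$. We may therefore write $d^\pm(i,k)=d^\pm_{k-i}$.

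Both sequences $(d_n^\pm)_{n\geq0}$ are finitely supported. Indeed, by (D2) and \eqref{eq:below}, if $d_n^+\neq0$ then $|(V_0)_{N,N-n}(a)|\geq\frac12$ for some $a$, and if $d_n^-\neq0$ then $|(V_0)_{N-n,N}(a)|\geq\frac12$ for some $a$. However, the vectors $V_0(a)^*\delta_N$ and $V_0(a)\delta_N$, $a\in\Omega$, form a compact subset of $H$, so their $(N-n)$-th coordinates tend to zero uniformly in $a$.

By (D1) there are largest integers $p,q\geq0$ with $d_p^+\neq0$ and $d_q^-\neq0$. If $n=p+q\geq1$, then Lemma~\ref{L:convolution} gives
\[
0=\sum_{j=0}^n\pm\,d_j^+d_{n-j}^-=\pm\,d_p^+d_q^-,
\]
which is absurd. Hence $p=q=0$. In particular $d_1^-=0$, and (D3) completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%
\section{A Shift Equivalence of Lag Two}\label{S:example}
%%%%%%%%%%%%%%%%

\subsection{The Correspondences}

We regard $f\in M_2(\N)$ as a function with values in $\mathcal B(H\otimes\bbC^2)$, so that its entries $f_{ij}(a)$, $i,j\in\bbZ$, are $2\times2$ matrices. We keep the symbols $\alpha$ and $P_n$ for $\alpha\otimes\id$ and $P_n\otimes1$, and identify $c\in M_2$ with $1\otimes c$. The matrix units of $M_2$ are $e_{11},e_{12},e_{21},e_{22}$, and $\Delta=\bbC e_{11}+\bbC e_{22}$.

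For $a\in\bbT^{\bbZ}$ put
\[
\Lambda_i(a)=\diag(1,\,a_i\overline{a_{i+1}})\in\Delta.
\]
For $\eps\in\{0,1\}$ let $\N_\eps$ consist of those $f\in M_2(\N)$ for which there are constant matrices $c_i\in M_2$ with
\begin{equation}\label{eq:torus}
f_{ii}(a)=\Lambda_i(a)^{\eps}\,c_i\,\Lambda_i(a)^{-\eps}\qquad(i\in\bbZ,\ a\in\bbT^{\bbZ}).
\end{equation}
On the torus $f$ is block diagonal, so $\N_\eps$ is a $\ca$-algebra. It contains $\Delta$ and all the $P_n$, and it is $\alpha$-invariant because $\Lambda_i\circ\sigma=\Lambda_{i+1}$. Its norm continuous compact-valued elements form an ideal
\[
J_\eps=\N_\eps\cap C(\Omega,\K(H\otimes\bbC^2)).
\]
Define $\ca$-algebras
\[
D_\eps=J_\eps+P_0\Delta\qquad\text{and}\qquad C_\eps=P_0^\perp J_\eps P_0^\perp\oplus P_0\Delta\subseteq D_\eps.
\]
They are separable and of type I. Since $(P_{n+1}-P_n)\Delta\subseteq J_\eps$, the map $\alpha$ restricts to an automorphism of $D_\eps$ which is trivial on $D_\eps/J_\eps=\Delta$. For the same reason the algebras
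\begin{equation}\label{eq:levels}
\alpha^n(C_\eps)=P_n^\perp J_\eps P_n^\perp\oplus P_n\Delta\qquad(n\in\bbZ)
\end{equation}
decrease as $n$ increases. By compactness of $\Omega$, the projections $P_n-P_{-n}$ form an approximate unit for $J_\eps$. It follows that the union of the algebras \eqref{eq:levels} is dense in $D_\eps$, and that $(P_n)_{n\geq0}$ is an approximate unit for $D_\eps$ lying in $C_\eps$. As $\alpha(P_n)=P_{n+1}$, the endomorphism $\alpha|_{C_\eps}$ is non-degenerate.

We now add a real variable. Put
\[
A_\eps=C_0(\bbR,C_\eps)\subseteq G_\eps=C_0(\bbR,D_\eps),
\]
and let $\beta(f)(t)=\alpha(f(t-1))$ for any function $f\colon\bbR\to M_2(\N)$. Then $\beta$ restricts to an automorphism of $G_\eps$ and to an injective non-degenerate endomorphism $\rho_\eps$ of $A_\eps$, and $\bigcup_n\beta^{-n}(A_\eps)$ is dense in $G_\eps$. Our two correspondences are
\[
E=X_{\rho_0}\ \text{ over }A_0\qquad\text{and}\qquad F=X_{\rho_1}\ \text{ over }A_1.
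\]
They are admissible by Example~\ref{Ex:hom}.

\subsection{The Equivalence}

Let $g_n(a)$ be the unitary which acts on the span of $\delta_{n-1},\delta_n$ by
\[
\begin{bmatrix}\overline{a_n}&-\sqrt{1-|a_n|^2}\\[2pt] \sqrt{1-|a_n|^2}&a_n\end{bmatrix}
\]
and fixes the other basis vectors. It commutes with $P_m$ for $m\neq n$, and also with $P_n$ when $|a_n|=1$. So $g_n\in\N$, and $\alpha(g_n)=g_{n+1}$. Put
\[
U=(g_1g_3g_5\cdots)(g_2g_4g_6\cdots).
\]
The factors within each bracket act on orthogonal planes, so $U$ is a unitary in $\N$. It is the identity on $P_0H$, and $U_{ij}=0$ for $|i-j|>2$. On the torus all the $g_n$ are diagonal, and therefore
\begin{equation}\label{eq:U}
U_{ii}(a)=a_i\overline{a_{i+1}}\quad(i\geq1),\qquad U(a)=g_1(a)\,\alpha(U)(a)\qquad(a\in\bbT^{\bbZ}).
\end{equation}

\begin{proposition}\label{P:se}
The correspondences $E$ and $F$ are shift equivalent with lag $2$.
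\end{proposition}
\begin{proof}
In $M_2(\N)$ let $u=\diag(1,U)$, $u'=\alpha(u)$ and $v=\diag(1,g_1)$.

First we show that $\Ad u\circ\alpha$ maps $C_0$ into $C_1$. By \eqref{eq:levels}, an element of $\alpha(C_0)$ has the form $f+P_0c$, with $c\in\Delta$, $f\in P_0^\perp J_0P_0^\perp$ and $f_{00}=c$. Conjugation by $u$ takes it to $ufu^*+P_0c$. The function $ufu^*\in P_0^\perp M_2(\N)P_0^\perp$ is norm continuous and compact-valued. On the torus each $f_{ii}$ is constant, and by \eqref{eq:U} the $i$-th diagonal entry of $ufu^*$ is $\Lambda_if_{ii}\Lambda_i^{-1}$ for $i\geq1$. For $i=0$ this entry is $c=\Lambda_0c\Lambda_0^{-1}$, because $c$ is diagonal. Hence $ufu^*\in J_1$, as required. The same computation shows that $\Ad u^*\circ\alpha$ maps $C_1$ into $C_0$. Both maps are non-degenerate, since $uP_nu^*$ and $u^*P_nu$ dominate $P_{n-2}$. Thus we have injective non-degenerate $*$-homomorphisms
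\[
r=\Ad u\circ\beta\colon A_0\to A_1,\qquad s=\Ad u^*\circ\beta\colon A_1\to A_0.
\]

The unitary $v$ commutes with $\Delta$ and is the identity on the range of $P_2^\perp$. By \eqref{eq:levels} it commutes with $\beta^2(A_\eps)$. Using this and $\beta\circ\Ad u=\Ad u'\circ\beta$, we obtain
\begin{equation}\label{eq:four}
\begin{aligned}
s\circ r&=\Ad(u^*u'v)\circ\rho_0^2,&\qquad r\circ\rho_0&=\Ad(uv^*u'^*)\circ\rho_1\circ r,\\
r\circ s&=\Ad(uu'^*v^*)\circ\rho_1^2,& s\circ\rho_1&=\Ad(u^*vu')\circ\rho_0\circ s.
\end{aligned}
\end{equation}
On the torus $u$, $u'$ and $v$ commute and $u=vu'$. So each of the four unitaries in \eqref{eq:four} equals $1$ there, and hence lies in $\N_0\cap\N_1$. Each is also the identity on the range of $P_0$. They are therefore multipliers of $C_0$ and $C_1$, and so of $A_0$ and $A_1$. By Example~\ref{Ex:hom}, the equations \eqref{eq:four} say that $R=X_r$ and $S=X_s$ implement a shift equivalence of lag $2$.
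\end{proof}

%%%%%%%%%%%%%%%%
\section{Passing to Cuntz-Pimsner Algebras}\label{S:passing}
%%%%%%%%%%%%%%%%

By Lemma~\ref{L:crossed} we have $\O_E\simeq G_0\rtimes_\beta\bbZ$ and $\O_F\simeq G_1\rtimes_\beta\bbZ$. By (F4) these algebras are strong Morita equivalent to the respective mapping tori
\[
B_\eps=\{f\in C([0,1],D_\eps)\mid f(1)=\alpha(f(0))\}.
\]
Let $I_\eps$ be the ideal of $J_\eps$-valued functions in $B_\eps$, and let $h\in B_\eps$ be given by
\[
h(t)=(1-t)P_0+tP_1.
\]
Identifying $\bbT$ with $[0,1]/\{0,1\}$, we have an extension
\[
0\longrightarrow I_\eps\longrightarrow B_\eps\longrightarrow C(\bbT,\Delta)\longrightarrow0,
\]
in which $hc$ is a lift of $c\in C(\bbT,\Delta)$. Its Busby map sends the constant functions $e_{11}$ and $e_{22}$ to projections
\[
p_\eps=he_{11}+I_\eps\qquad\text{and}\qquad q_\eps=he_{22}+I_\eps
\]
in $\Q(I_\eps)$. Our invariant is whether these two projections are Murray-von Neumann equivalent (symb. $\sim$).

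For $\eps=0$ they are. The constant $e_{21}$ lies in $\N_0$ and is fixed by $\alpha$, so it is a multiplier of $I_0$. It commutes with $h$, and so $he_{21}+I_0$ is a partial isometry from $p_0$ to $q_0$.

\begin{lemma}\label{L:invariant}
If $B_0$ and $B_1$ are strong Morita equivalent, then $p_1\sim q_1$.
\end{lemma}
\begin{proof}
We first show that $I_\eps\otimes\K$ is the set of elements of $B_\eps\otimes\K$ whose image in every irreducible representation is compact. The algebra $I_\eps\otimes\K$ embeds in $C([0,1]\times\Omega,\K)$, so it is liminal \cite[4.2.4]{Dix77}. An irreducible representation restricts on an ideal to zero or to an irreducible representation, and this gives one inclusion.

For the other, note that a constant matrix supported on the indices $|i|,|j|\leq n$, when multiplied by $\prod_{|m|\leq n}(1-|a_m|)$, belongs to $J_\eps$. Hence, for $0<t<1$, evaluation at $t$ and at $0\in\Omega$ is an irreducible representation $\pi_t$ of $B_\eps$ with range $\K(H\otimes\bbC^2)+P_0\Delta$. Modulo the compact operators, $\pi_t$ is the quotient map onto $C(\bbT,\Delta)$ followed by evaluation at $t$. So an element whose images under all the $\pi_t\otimes\id$ are compact vanishes in $C(\bbT,\Delta)\otimes\K$, that is, it lies in $I_\eps\otimes\K$.

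Now (F3) provides an isomorphism $B_0\otimes\K\to B_1\otimes\K$. By the above it carries $I_0\otimes\K$ onto $I_1\otimes\K$. It therefore induces an isomorphism of their corona algebras and an automorphism $\theta$ of
\[
C(\bbT,\Delta)\otimes\K=C(\bbT,\K)\oplus C(\bbT,\K),
\]
and these intertwine the two Busby maps. Fix a rank one projection $e\in\K$. Then $\theta(e_{11}\otimes e)$ and $\theta(e_{22}\otimes e)$ are projections of constant rank one in different summands. Complex line bundles over the circle are trivial, so they are equivalent to $e_{11}\otimes e$ and $e_{22}\otimes e$ in some order. Thus $p_0\sim q_0$ implies $p_1\otimes e\sim q_1\otimes e$ in $\Q(I_1\otimes\K)$. A partial isometry implementing this lies in the corner cut down by $1\otimes e$, and that corner is $\Q(I_1)$.
\end{proof}

\begin{proposition}\label{P:inequivalent}
The projections $p_1$ and $q_1$ are not equivalent in $\Q(I_1)$.
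\end{proposition}
\begin{proof}
Suppose that they are, and lift a partial isometry from $p_1$ to $q_1$ to an element $W\in\M(I_1)$. The projections $e_{11},e_{22}\in\M(I_1)$ dominate $p_1,q_1$ respectively in the corona. So we may assume that
\[
W=e_{22}We_{11}\qquad\text{and}\qquad W^*W-he_{11}\in I_1.
\]

For $n\geq1$ define $y_n\in I_1$ by
\[
y_n(t)=(1-t)(P_n-P_{-n})+t(P_{n+1}-P_{1-n}).
\]
It is diagonal, and it is the identity on $\delta_i\otimes\bbC^2$ for $|i|<n$. Hence evaluation at $(t,a)\in[0,1]\times\Omega$ is a non-degenerate representation of $I_1$ and extends to $\M(I_1)$. The value of $W$ has the form $V_t(a)\otimes e_{21}$, where $V_t(a)\in\mathcal B(H)$ has norm at most $\nor{W}$.

For $|i|<n$, the $i$-th column of $W$ is that of $Wy_n\in I_1$, and its $i$-th row is that of $y_nW\in I_1$. So the rows and columns of $V_t(a)$ are norm continuous in $(t,a)$, and $(t,a)\mapsto V_t(a)$ is $*$-strongly continuous. The conditions \eqref{eq:cut}, \eqref{eq:torus} and $f(1)=\alpha(f(0))$ can all be checked entry by entry, so they pass from the elements $Wy_n$ to $W$. This means that $V_t\in\N$, that $V_1=\alpha(V_0)$, and that there are scalars $\gamma_i$ with
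\begin{equation}\label{eq:winding}
(V_0)_{ii}(a)=\gamma_i\,a_i\overline{a_{i+1}}\qquad(i\in\bbZ,\ a\in\bbT^{\bbZ}).
\end{equation}

The function $(t,a)\mapsto V_t(a)^*V_t(a)-h(t)$ is norm continuous from a compact space into $\K(H)$. So there is an $N<0$ for which its compression to $P_{N+1}H$ has norm at most $3/4$ everywhere. Since $h(t)$ is the identity on $P_{N+1}H$, the estimate \eqref{eq:below} holds. By Proposition~\ref{P:obstruction}, the function $(V_0)_{NN}$ has winding number zero on $\partial\Omega_{N-1,N}$.

On the other hand, this circle lies in $\bbT^{\bbZ}$ and is parametrized by $a_N$, the other coordinates being $1$. By \eqref{eq:winding} we have $V_0(a)\delta_N=\gamma_Na_N\delta_N$ there, and $\gamma_N\neq0$ by \eqref{eq:below}. So the winding number is one, a contradiction.
\end{proof}

We can now settle the two assertions of the Introduction.

\begin{theorem}\label{T:main}
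There are full, non-degenerate, regular $\ca$-correspondences $E$ and $F$ over separable type I $\ca$-algebras such that
\begin{enumerate}
\item $E\se F$ with lag $2$;
\item $\O_E$ and $\O_F$ are not strong Morita equivalent;
\item $E_\infty$ and $F_\infty$ are not strong Morita equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $E$ and $F$ as in Section~\ref{S:example}. Item (1) is Proposition~\ref{P:se}. By Lemma~\ref{L:invariant} and Proposition~\ref{P:inequivalent}, the algebras $B_0$ and $B_1$ are not strong Morita equivalent, which proves (2). Item (3) follows from (2) by (F2).
\end{proof}

\begin{remark}
Shift equivalent imprimitivity bimodules are strong Morita equivalent by \cite[Theorem 6.1]{KakKat14}, a result that is not affected by the error. So $E_\infty$ and $F_\infty$ are not even shift equivalent, and the statement of \cite[Theorem 5.8]{KakKat14} fails as well.
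\end{remark}

\begin{remark}
The two-sided CMV matrix $(\prod_{n\text{ odd}}g_n)(\prod_{n\text{ even}}g_n)$ is a unitary in $\N$ whose $i$-th diagonal entry on the torus is $a_i\overline{a_{i+1}}$ for every $i$, and it is fixed by $\alpha^2$. Proposition~\ref{P:obstruction} says that its period cannot be reduced from two to one, even up to homotopy.
\end{remark}

%%%%%%%%%%%%%%%%
\section{Other Applications}\label{S:other}
%%%%%%%%%%%%%%%%

\subsection{Unital Dynamical Systems}

The case of Assertion~2 for unital injective endomorphisms appears separately as \cite[Corollary 5.12]{KakKat14}. We disprove it by passing to multiplier algebras, at the cost of separability. We need the following fact, which is due to Brown \cite{Bro88}.

\begin{lemma}\label{L:separable}
If $A$ is separable, then every separable ideal of $\M(A)$ is contained in $A$.
\end{lemma}
\begin{proof}
Let $y\in\M(A)\setminus A$, let $\kappa>0$ be the distance from $y^*y$ to $A$, and let $(u_n)$ be an increasing approximate unit for $A$. As $m\to\infty$, the elements $y^*(u_m-u_n)y$ converge strictly to $y^*(1-u_n)y$, whose norm is at least $\kappa$. Passing to a subsequence, we may assume that $\nor{y^*(u_{n+1}-u_n)y}\geq\kappa/2$ for all $n$. For $\Sigma\subseteq\bbN$ the series $u_\Sigma=\sum_{n\in\Sigma}(u_{n+1}-u_n)$ converges strictly, and $\nor{y^*u_{\Sigma'}y-y^*u_\Sigma y}\geq\kappa/2$ whenever $\Sigma\subsetneq\Sigma'$. Since $\bbN$ has an uncountable chain of subsets, the ideal generated by $y$ is not separable.
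\end{proof}

\begin{corollary}\label{C:unital}
There are unital injective endomorphisms $\bar\rho_0$ and $\bar\rho_1$ of unital $\ca$-algebras such that $X_{\bar\rho_0}\se X_{\bar\rho_1}$ with lag $2$, while the two Cuntz-Pimsner algebras are not strong Morita equivalent.
\end{corollary}
\begin{proof}
Let $\bar\rho_\eps$ be the extension of $\rho_\eps$ to $\M(A_\eps)$. The maps $r$ and $s$ also extend, all four extensions are unital and injective, and \eqref{eq:four} persists by strict continuity. This gives the shift equivalence.

Since $A_\eps$ contains an approximate unit for $G_\eps$, we have $\M(A_\eps)\subseteq\M(G_\eps)$. Extend $\beta$ to $\M(G_\eps)$ and let $\widetilde G_\eps$ be the closure of $\bigcup_{n\geq0}\beta^{-n}(\M(A_\eps))$. By Lemma~\ref{L:crossed} the Cuntz-Pimsner algebra of $X_{\bar\rho_\eps}$ is $\widetilde G_\eps\rtimes_\beta\bbZ$. It contains $G_\eps\rtimes_\beta\bbZ$ as a separable ideal, and we claim that this is the largest one.

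Let $J$ be a separable ideal, and let $J'$ be the closure of its image under the conditional expectation onto $\widetilde G_\eps$. Then $J'$ is a separable ideal of $\widetilde G_\eps$. It is the closure of the union of its intersections with the algebras $\beta^{-n}(\M(A_\eps))$, so $J'\subseteq G_\eps$ by Lemma~\ref{L:separable}. All Fourier coefficients of elements of $J$ lie in $J'$, and Fej\'er's theorem gives $J\subseteq G_\eps\rtimes_\beta\bbZ$, as claimed.

By (F3), a strong Morita equivalence would give an isomorphism between the algebras $(\widetilde G_\eps\rtimes_\beta\bbZ)\otimes\K$. It would match their largest separable ideals, which are $\O_E\otimes\K$ and $\O_F\otimes\K$. This contradicts Theorem~\ref{T:main}.
\end{proof}

\subsection{Assertions 1 and 2 Revisited}

We end with a correct form of the two assertions. No novelty is claimed here: the proof uses the bipartite inflation of \cite{MPT08} and keeps track of the gauge action, as in \cite{BMR23}.

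\begin{proposition}\label{P:powers}
Let ${}_AE_A$ and ${}_BF_B$ be any admissible $\ca$-correspondences with $E\se F$ with lag $m$. Then, for every $n\geq m$, we have $(E^{\otimes n})_\infty\sme(F^{\otimes n})_\infty$, and $\O_{E^{\otimes n}}$ is strong Morita equivalent to $\O_{F^{\otimes n}}$.
\end{proposition}
\begin{proof}
Replacing $S$ by $S\otimes E^{\otimes(n-m)}$ if $n>m$, we get $E^{\otimes n}\approx R\otimes S$ and $F^{\otimes n}\approx S\otimes R$. Tensor powers of admissible correspondences are admissible, so it suffices to treat the case $E=R\otimes S$, $F=S\otimes R$, $n=1$.

We first check that $R$ and $S$ are admissible. They are full and their left actions are injective, because this is so for $E$ and $F$. In particular $T\mapsto T\otimes\id_S$ is isometric on $\mathcal L(R)$. If $(k_\lambda)$ is an approximate unit for $\K(R)$, then $(k_\lambda\otimes\id_S)\phi_E(a)\to\phi_E(a)$ since $\phi_E(a)$ is compact. Hence $\phi_R(a)=\lim k_\lambda\phi_R(a)\in\K(R)$. So $R$ is regular, and by symmetry so is $S$. Now $k\otimes\id_S\in\K(E)$ for $k\in\K(R)$ \cite[Proposition 4.7]{Lan95}. Non-degeneracy of $E$ then gives $\phi_R(a_\lambda)k\to k$ for an approximate unit $(a_\lambda)$ of $A$. Thus $R$ is non-degenerate, and likewise $S$.

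It follows that $X=R\oplus S$ is admissible over $A\oplus B$, and $X^{\otimes2}=E\oplus F$. Write $\O=\O_X$, and let $p,q\in\M(\O)$ be the units of $\M(A)$ and $\M(B)$. Then $pX=Xq=R$ and $qX=Xp=S$. Both projections are full, because $R^*R=B$ and $S^*S=A$. The corner $p\O p$ is spanned by the spaces $pX^i(X^j)^*p$ with $i\equiv j \pmod 2$. Since $X^i(X^j)^*\subseteq X^{i+1}(X^{j+1})^*$, even $i$ and $j$ suffice, so $p\O p$ is generated by $A$ and $pX^2=E$. This representation of $E$ is covariant because $A\subseteq EE^*$. It has a gauge action because only even degrees occur in $p\O p$. By (F1) and symmetry,
\[
p\O p\simeq\O_E\qquad\text{and}\qquad q\O q\simeq\O_F,
\]
so these algebras are strong Morita equivalent.

Under these identifications $E_\infty=p\O^2p$ and $F_\infty=q\O^2q$. Put $M=p\O^1=\O^1q$. By \eqref{eq:saturated},
\[
MM^*=p\O^0p=A_\infty,\qquad M^*M=q\O^0q=B_\infty,\qquad E_\infty M=p\O^3=MF_\infty.
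\]
So $M$ is an imprimitivity bimodule, and multiplication in $\O$ identifies both $E_\infty\otimes M$ and $M\otimes F_\infty$ with $p\O^3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEE98} B. Abadie, S. Eilers and R. Exel, \emph{Morita equivalence for crossed products by Hilbert $\ca$-bimodules}, Trans. Amer. Math. Soc. \textbf{350} (1998), 3043--3054.

\bibitem{AHL22} P. Ara, R. Hazrat and H. Li, \emph{Graded K-theory, filtered K-theory and the classification of graph algebras}, Ann. K-Theory \textbf{7} (2022), 731--795.

\bibitem{BilDor26} B. Bilich and A. Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

\bibitem{BDR24} B. Bilich, A. Dor-On and E. Ruiz, \emph{Shift equivalence relations through the lens of $\ca$-correspondences}, arXiv:2411.05598.

\bibitem{Boy24} M. Boyle, \emph{Shift equivalence implies flow equivalence for shifts of finite type}, arXiv:2411.14629.

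\bibitem{BraKis00} O. Bratteli and A. Kishimoto, \emph{Trace scaling automorphisms of certain stable AF algebras II}, Q. J. Math. \textbf{51} (2000), 131--154.

\bibitem{BMR23} K.A. Brix, A. Mundey and A. Rennie, \emph{Splittings for $\ca$-correspondences and strong shift equivalence}, arXiv:2305.01917.

\bibitem{Bro88} L.G. Brown, \emph{Determination of $A$ from $M(A)$ and related matters}, C. R. Math. Rep. Acad. Sci. Canada \textbf{10} (1988), 273--278.

\bibitem{BGR77} L.G. Brown, P. Green and M.A. Rieffel, \emph{Stable isomorphism and strong Morita equivalence of $\ca$-algebras}, Pacific J. Math. \textbf{71} (1977), 349--363.

\bibitem{CMV03} M.J. Cantero, L. Moral and L. Vel\'azquez, \emph{Five-diagonal matrices and zeros of orthogonal polynomials on the unit circle}, Linear Algebra Appl. \textbf{362} (2003), 29--56.

\bibitem{CDE24} T.M. Carlsen, A. Dor-On and S. Eilers, \emph{Shift equivalences through the lens of Cuntz-Krieger algebras}, Anal. PDE \textbf{17} (2024), 345--377; arXiv:2011.10320.

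\bibitem{Dix77} J. Dixmier, \emph{$\ca$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{DixDou63} J. Dixmier and A. Douady, \emph{Champs continus d'espaces hilbertiens et de $\ca$-alg\`ebres}, Bull. Soc. Math. France \textbf{91} (1963), 227--284.

\bibitem{Ery21} M. Ery\"uzl\"u, \emph{Passing $\ca$-correspondence relations to the Cuntz-Pimsner algebras}, arXiv:2107.10486.

\bibitem{KakKat14} E.T.A. Kakariadis and E.G. Katsoulis, \emph{$\ca$-algebras and equivalences for $\ca$-correspondences}, J. Funct. Anal. \textbf{266} (2014), 956--988; arXiv:1210.6066.

\bibitem{KakKat22} E.T.A. Kakariadis and E.G. Katsoulis, \emph{Corrigendum to ``$\ca$-algebras and equivalences for $\ca$-correspondences''}, J. Funct. Anal. (2022).

\bibitem{Kat04} T. Katsura, \emph{On $\ca$-algebras associated with $\ca$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{KimRou92} K.H. Kim and F.W. Roush, \emph{Williams's conjecture is false for reducible subshifts}, J. Amer. Math. Soc. \textbf{5} (1992), 213--215.

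\bibitem{KimRou99} K.H. Kim and F.W. Roush, \emph{The Williams conjecture is false for irreducible subshifts}, Ann. of Math. (2) \textbf{149} (1999), 545--558.

\bibitem{Lan95} E.C. Lance, \emph{Hilbert $\ca$-modules}, London Math. Soc. Lecture Note Series \textbf{210}, Cambridge University Press, 1995.

\bibitem{LiEry26} B. Li and M. Ery\"uzl\"u Paulovicks, \emph{Equivalences of $\ca$-correspondence relations}, arXiv:2611.26288.

\bibitem{MPT08} P.S. Muhly, D. Pask and M. Tomforde, \emph{Strong shift equivalence of $\ca$-correspondences}, Israel J. Math. \textbf{167} (2008), 315--346.

\bibitem{MuhSol00} P.S. Muhly and B. Solel, \emph{On the Morita equivalence of tensor algebras}, Proc. London Math. Soc. (3) \textbf{81} (2000), 113--168.

\bibitem{Pim97} M.V. Pimsner, \emph{A class of $\ca$-algebras generalizing both Cuntz-Krieger algebras and crossed products by $\bbZ$}, in: Free Probability Theory, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 189--212.

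\bibitem{RaeWil85} I. Raeburn and D.P. Williams, \emph{Pull-backs of $\ca$-algebras and crossed products by certain diagonal actions}, Trans. Amer. Math. Soc. \textbf{287} (1985), 755--777.

\bibitem{Sim07} B. Simon, \emph{CMV matrices: five years after}, J. Comput. Appl. Math. \textbf{208} (2007), 120--154.

\bibitem{Sta93} P.J. Stacey, \emph{Crossed products of $\ca$-algebras by $*$-endomorphisms}, J. Austral. Math. Soc. Ser. A \textbf{54} (1993), 204--212.

\bibitem{Vil98} J. Villadsen, \emph{Simple $\ca$-algebras with perforation}, J. Funct. Anal. \textbf{154} (1998), 110--116.

\bibitem{Wil73} R.F. Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. (2) \textbf{98} (1973), 120--153; errata, \textbf{99} (1974), 380--381.

\end{thebibliography}

\end{document}
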